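\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Inte}{Int}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the classification problem for surface flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Markus-Neumann theorem compares two surface flows through their separatrix configurations, which may be as complicated as the flows themselves. We determine when a classification by discrete data exists: the smooth flows on a surface $M$ with a given singular set $S\neq M$ are classifiable by countable structures if and only if $S$ is totally disconnected. In that case we give an explicit complete invariant. It works for continuous flows on any surface, whatever their recurrence and their number of separatrices.

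We also show that the unrestricted problem is a complete orbit equivalence relation, even for plane flows sharing one nowhere dense singular set. Thus plane flows are as hard to classify as flows in any dimension.
\end{abstract}

\section{The classification problem}

The theorem of L. Markus \cite{Ma} and D. A. Neumann \cite{Ne}, as corrected by J. G. Esp\'in Buend\'ia and V. Jim\'enez L\'opez \cite{EJ}, concerns surface flows whose essential singular points form a discrete set. Two of them are equivalent exactly when some homeomorphism of the surface matches their separator configurations. If there are finitely many separators, this is a usable classification. But separators may fill the surface, as they do for an irrational flow on the torus, and then the theorem just hands the question back. Complete invariants are known for several families, among them the plane flows without singular points \cite{Ka,HR} and the Morse-Smale and certain recurrent flows on closed surfaces (see \cite{ABZ}). Behind all these results lies a more basic question: which surface flows can be classified by discrete data at all?

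Descriptive set theory gives this question a precise meaning, and it has produced negative answers for maps. G. Hjorth \cite{Hj} proved that homeomorphisms of the square cannot be classified up to conjugacy by countable structures. M. Foreman and A. Gorodetski \cite{FG} excluded numerical invariants for smooth diffeomorphisms in dimension at least two, and B. Peng \cite{Pe} excluded countable structures as well. These are lower bounds, and they do not tell where classification stops being possible. (For surfaces themselves, and for group actions on the line, see \cite{BS} and \cite{BGM}.) Here we find the dividing line for surface flows in terms of the singular set, and the exact complexity of the whole problem.

We first fix some notions. A \emph{surface} $M$ is connected, second countable and without boundary; it need not be compact or orientable. The set of singular points of a continuous flow $\Phi$ is denoted by $\Sing(\Phi)$. A \emph{(topological) equivalence} between two flows is a homeomorphism which maps orbits onto orbits and respects their time directions.

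Fix a complete Riemannian metric on $M$. Let $\X(M)$ be the Polish space of $C^\infty$ vector fields of norm at most $1$, with the topology of $C^\infty$ convergence on compact sets. We identify these fields with their flows. Every smooth flow is equivalent to one of them. If $S\subset M$ is closed, $\X(M,S)$ is the Borel set of fields whose singular set is exactly $S$.

Any smooth field $V$ without zeros on $M\setminus S$ can be \emph{slowed down} to an element of $\X(M,S)$ with the same oriented regular orbits. Namely, take a partition of unity $(\psi_j)_{j\geq1}$ on $M\setminus S$ with compact supports and use
$$\sum_j 2^{-j}\frac{\psi_jV}{1+\|\psi_jV\|_{C^j}},$$
which depends continuously on $V$.

Let $E$ and $F$ be equivalence relations on standard Borel spaces. We say that $E$ is \emph{reducible} to $F$ if there is a Borel map $f$ such that $xEy$ if and only if $f(x)Ff(y)$. We say that $E$ is \emph{classifiable by countable structures} if it is reducible to the isomorphism relation of countable structures in some countable language. This covers classification by numbers, graphs, groups, orders, or sequences of such objects.

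An \emph{orbit equivalence relation} is the one induced by a Borel action of a Polish group. There is a continuous action of a Polish group on a Polish space to whose orbit equivalence relation all the others are reducible \cite[Chapter~5]{Ga}. A relation which is bireducible with this one is called a \emph{complete orbit equivalence relation}. Homeomorphism of compact metric spaces is an example \cite{Zi}.

Our main results are the following.

\begin{theorem}\label{main}
Let $M$ be a surface and let $S\neq M$ be a closed subset. Then topological equivalence on $\X(M,S)$ is classifiable by countable structures if and only if $S$ is totally disconnected. Moreover, a single classification works for all fields in $\X(M)$ with totally disconnected singular sets.
\end{theorem}

The classifying structure is explicit, and it is a complete invariant for continuous flows too (Theorem~\ref{scheme}). It involves only countably many orbits, and no homeomorphism of the surface is needed to compare two such structures.

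\begin{theorem}\label{complete}
For every surface $M$, topological equivalence on $\X(M)$ is a complete orbit equivalence relation. There is a compact nowhere dense set $S\subset\R^2$ for which the same is true on $\X(\R^2,S)$.
\end{theorem}

\begin{corollary}\label{anydim}
For every smooth manifold $N$, of any dimension, there is a Borel map $f:\X(N)\to\X(\R^2,S)$ such that $X$ and $Y$ are equivalent if and only if $f(X)$ and $f(Y)$ are.
\end{corollary}

The two halves of Theorem~\ref{main} are proved in Sections~\ref{positive} and~\ref{negative}, and the other statements in Section~\ref{hard}.

\section{A countable invariant}\label{positive}

Let $\Phi$ be a continuous flow without singular points on a surface $U$. The universal cover $P$ of $U$ is a plane. Let $\Gamma$ be the deck group, and write the lifted flow as $(t,z)\mapsto z+t$. If $z$ and $w$ lie on the same orbit, $w-z$ denotes the time from $z$ to $w$.

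We use the classical description of plane flows without singular points \cite{Ka,HR}. Every orbit is closed in $P$, separates $P$, and meets a transversal arc at most once. The orbit space $L$ is a second countable $1$-manifold, perhaps not Hausdorff, and $P\to L$ is a principal $\R$-bundle. The group $\Gamma$ acts on $L$.

A \emph{segment} is the image in $L$ of a compact transversal arc. Segments are the arcs of $L$; they admit continuous sections, and they can be prolonged at both ends. The inner points of a segment are precisely the points separating its endpoints. Hence a segment is determined by its endpoints, and two segments intersect in an interval, which may be empty and need not be closed.

Let $I,J$ be segments with sections $s,r$. For $\gamma\in\Gamma$ and $x\in I\cap\gamma J$ we put
$$\tau(\gamma,x)=\gamma r(\gamma^{-1}x)-s(x).$$
A change of sections modifies $\tau$ by a bounded function.

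\begin{lemma}\label{bounded}
A sequence $\tau(\gamma_n,x_n)$ has a bounded subsequence if and only if, along some subsequence, $\gamma_n$ equals a fixed $\gamma$ and $x_n$ converges to a point of $I\cap\gamma J$.
\end{lemma}

\begin{proof}
The ``if'' part follows from continuity. If $|\tau(\gamma_n,x_n)|\leq R$, then $\gamma_nr(J)$ meets the compact set $s(I)+[-R,R]$, which leaves finitely many possibilities for $\gamma_n$. So we may assume that $\gamma_n=\gamma$, that $x_n$ tends to $x$ in $I$ and to $y$ in $\gamma J$, and that the times tend to $t$. Then $\gamma r(\gamma^{-1}y)=s(x)+t$, so $x=y$.
\end{proof}

Thus the action of $\Gamma$ on $L$ tells when $|\tau|$ tends to infinity. It does not tell the sign, which we record in two ways.

Two distinct points $x,y\in L$ are \emph{inseparable}, and are called \emph{branch points}, if they have no disjoint neighbourhoods. If $x\in\Inte I$ and $y\in\Inte J$, this means that $I\cap J$ has a missing end, which is $x$ in $I$ and $y$ in $J$. In particular there are countably many branch points. By Lemma~\ref{bounded}, $\tau(1,\cdot)$ tends to $+\infty$ or to $-\infty$ at that end. We write $x\prec y$ in the first case.

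Next, given $R$, for all but finitely many $\gamma$ we have $|\tau(\gamma,\cdot)|>R$ on the whole interval $I\cap\gamma J$. Therefore the set
$$F(I,J)=\{\gamma\in\Gamma: I\cap\gamma J\neq\emptyset \text{ and } \tau(\gamma,\cdot)>0 \text{ on } I\cap\gamma J\}$$
is independent of the sections up to finitely many elements. We write $=^*$ for equality up to a finite set. If $I\subset I^+$ and $J\subset J^+$, then
\begin{equation}\label{restrict}
F(I,J)=^*\{\gamma\in F(I^+,J^+): I\cap\gamma J\neq\emptyset\}.
\end{equation}

The next theorem says that nothing else is needed. Recovering a flow from the action on its orbit space is a familiar idea for Anosov flows \cite{Ba}. Here we have neither compactness nor hyperbolicity, and the signs take their place.

\begin{theorem}\label{lifting}
Let $\Phi,\Phi'$ be flows without singular points on surfaces $U,U'$. Let $\theta:\Gamma\to\Gamma'$ be an isomorphism and let $\sigma:L\to L'$ be a $\theta$-equivariant homeomorphism. Then $(\theta,\sigma)$ is induced by a lift of an equivalence $U\to U'$ if and only if $\sigma$ and $\sigma^{-1}$ preserve $\prec$ and $\theta(F(I,J))=^*F'(\sigma I,\sigma J)$ for all segments $I,J$.
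\end{theorem}

\begin{proof}
A lifted equivalence carries sections to sections and preserves the sign of $\tau$, so the conditions are necessary. For the converse, identify $\Gamma$ with $\Gamma'$ and $L$ with $L'$. Given $I$ and $J$, choose sections $s,r$ in $P$ and $s',r'$ in $P'$, with corresponding functions $\tau,\tau'$.

Let $R>0$, and consider the pairs $(\gamma,x)$ for which $\tau$ and $\tau'$ are neither both larger than $R$ nor both smaller than $-R$. We claim that
\begin{itemize}
\item[($*$)] these pairs involve finitely many $\gamma$ and, for each of them, the points $x$ lie in a compact subset of $I\cap\gamma J$.
\end{itemize}
Otherwise Lemma~\ref{bounded} gives a sequence of such pairs along which $|\tau|\to\infty$ and $|\tau'|\to\infty$. We may assume either that the $\gamma_n$ are distinct, or that $\gamma_n$ is constant and $x_n$ tends to two inseparable points. The signs are eventually dictated by $F(I,J)$ in the first case and by $\prec$ in the second. So they agree, a contradiction.

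Let $Y$ be the set of pairs $(z,z')\in P\times P'$ lying over the same point $x\in L$. It is a Hausdorff, second countable $3$-manifold. Fix a continuous $H:\R\to[0,1]$ which is $0$ on $(-\infty,-1]$, $1$ on $[1,\infty)$, and strictly increasing in between. Given $(J,r,r')$, choose a continuous function $\phi\geq0$ on $J$ vanishing exactly at the endpoints, and define on $Y$
$$\Theta_{J,r,r'}(z,z')=\sum_{\gamma:\,x\in\gamma J}\phi(\gamma^{-1}x)\Big[H\big(z-\gamma r(\gamma^{-1}x)\big)-H\big(z'-\gamma r'(\gamma^{-1}x)\big)\Big].$$
Suppose that $x\in I$, and that $z,z'$ are within time $R-1$ of $s(x),s'(x)$. Then the bracket vanishes except for the pairs in ($*$). Hence the sum is locally finite, and each term, extended by zero, is continuous. The sum is also $\Gamma$-invariant.

Choose countably many triples $(J_i,r_i,r_i')$ so that every point of $P$ is within time less than $1$ of some $r_i(\Inte J_i)$, and similarly for $P'$. Choose $c_i>0$ so small that all the terms of $\Theta=\sum_ic_i\Theta_{J_i,r_i,r_i'}$ form a series converging absolutely and uniformly on compact sets. Then $\Theta$ is continuous and $\Gamma$-invariant. Along the orbits it is strictly increasing in $z$ and strictly decreasing in $z'$.

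Fix $z'$ and let $z$ go forward to infinity. Each term increases to a nonnegative limit, and at least one limit is positive, so $\Theta$ becomes positive. In the same way $\Theta$ becomes negative when $z$ goes backward, and the opposite happens when $z'$ moves and $z$ is fixed.

Consequently $\{\Theta=0\}$ is the graph of an equivariant bijection $P\to P'$ which lies over $\sigma$ and is increasing on each orbit. This map and its inverse are continuous, because $\Theta$ is continuous and strictly monotone in each time variable. It descends to the required equivalence.
\end{proof}

We now replace $L$ by a countable set. An arbitrary dense set will not do, since it need not be unique up to equivalence. We distinguish orbits in three steps.

Let $D_1$ be the set of branch points. Each component $\Omega$ of $L\setminus\Cl D_1$ is homeomorphic to $\R$. For each such $\Omega$ and each $\gamma$ with $\gamma\Omega=\Omega$, add to $D_1$ the endpoints in $\Omega$ of the components of $\{x\in\Omega:\gamma x\neq x\}$. Call the resulting set $D_2$.

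If $\Omega$ is a component of $L\setminus\Cl D_2$, every element of its stabilizer acts on it either trivially or without fixed points. By H\"older's theorem \cite[Section~2.2]{Na}, the induced group is trivial, or conjugate to $\Z$, or isomorphic to a dense group of translations through a monotone continuous semiconjugacy. In the last case, add to $D_2$ the endpoints of the intervals collapsed by the semiconjugacy, if there are any. These are the gaps of the unique minimal set.

The final set $D_0$ is countable, and depends only on the action of $\Gamma$ on $L$. On each component of $L\setminus\Cl D_0$ the stabilizer acts, up to conjugacy, as a group of translations which is trivial, infinite cyclic or dense.

A \emph{frame} is a countable, dense, $\Gamma$-invariant set $D\subset L$ such that $D\cap\Cl D_0=D_0$ and $D$ meets each component of the dense kind in a single orbit of its stabilizer.

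Now let $\Phi$ be a continuous flow on $M$ whose singular set $S$ is totally disconnected. We use some classical facts about such closed sets: $S$ separates no region, the map $\pi_1(M\setminus S)\to\pi_1(M)$ is onto, and every point of $S$ has arbitrarily small disk neighbourhoods whose boundaries miss $S$. Apply the previous constructions to $U=M\setminus S$, and choose a frame $D$.

\begin{definition}
The \emph{scheme} of $\Phi$ is the countable structure consisting of:
\begin{itemize}
\item[(i)] the group $\Gamma$, the set $D$, and the action of $\Gamma$ on $D$;
\item[(ii)] the relations $\prec$ and ``$b$ lies on a segment with endpoints $a$ and $c$'' on $D$;
\item[(iii)] the triples $(I,J,F)$, where $I,J$ are segments with endpoints in $D$ and $F=^*F(I,J)$, with the relations giving their endpoints and the members of $F$;
\item[(iv)] the kernel of $\Gamma\to\pi_1(M)$;
\item[(v)] if $M=\R^2$, the relation ``$a,b\in D$ are the endpoints of a segment, and $\gamma$ has nonnegative winding number around every singular point''. Here the plane is oriented by the time direction followed by the transverse direction from $a$ to $b$.
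\end{itemize}
\end{definition}

\begin{theorem}\label{scheme}
Up to isomorphism, the scheme does not depend on the frame. Two continuous flows on $M$ with totally disconnected singular sets are equivalent if and only if their schemes are isomorphic.
\end{theorem}

\begin{proof}
Let $D,D^*$ be frames. Each component $\Omega$ of $L\setminus\Cl D_0$ has an increasing homeomorphism which commutes with the stabilizer and maps $D\cap\Omega$ onto $D^*\cap\Omega$. In the dense case it is a translation. In the other two cases it comes from the uniqueness of countable dense subsets of the line and of the circle. Choose these maps equivariantly, and extend them by the identity on $\Cl D_0$ to a map $f$.

Since $\Omega$ contains no branch points, a segment which enters $\Omega$ from $\Cl D_0$ does so through one of the ends of $\Omega$. It follows that $f$ is a homeomorphism, and that for every segment $I$ there is a segment $I^+$ containing $I\cup f(I)$. As $f$ commutes with $\Gamma$, (\ref{restrict}) gives $F(fI,fJ)=^*F(I,J)$. Moreover, $f$ fixes the branch points and preserves the orientation of $L$. So $f$ and the identity of $\Gamma$ form an isomorphism between the two schemes.

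A lifted equivalence maps frames to frames and preserves (i)--(v). This proves the ``only if'' part.

Conversely, take an isomorphism between the schemes of $\Phi$ and $\Phi'$. By (ii), it extends uniquely to a homeomorphism on each segment with endpoints in $D$. These extensions agree on overlaps, because a point of $I\cap J$ either belongs to $D$ or lies in a common subsegment with endpoints in $D$. The same applies to the inverse, so we get an equivariant homeomorphism $L\to L'$. By (ii), (iii) and (\ref{restrict}), Theorem~\ref{lifting} provides an equivalence $h:U\to U'$ inducing the given isomorphism. It remains to extend $h$ to $M$.

Let $p\in S$, and take disk neighbourhoods $\Delta_n$ decreasing to $p$, bounded by curves $c_n\subset U$. We claim that $h(\Delta_n\setminus S)$ is relatively compact in $M$ for large $n$. We may assume that $M$ is not compact. By (iv), $h(c_n)$ is null-homotopic in $M$, so it bounds a disk $\Delta_n'$. If the claim fails, then $h(U\setminus\Inte\Delta_n)=\Delta_n'\setminus S'$ for all large $n$.

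Every loop in $U$ misses $\Delta_n$ for large $n$. Hence every loop in $U'$ is null-homotopic in $M$, and $M=\R^2$. Orient source and target so that $h$ preserves orientation, and run $c_n$ positively. Then $h(c_n)$ is negatively oriented. It encloses a singular point, because $U\setminus\Inte\Delta_n$ is not compact. This contradicts (v), and the claim follows.

The closures of the sets $h(\Delta_n\setminus S)$ thus decrease to a continuum contained in $S'$, that is, to a point. So $h$ extends continuously to $S$. The same is true of $h^{-1}$, and the extension is an equivalence.
\end{proof}

The ``if'' part of Theorem~\ref{main} and its last statement now follow from:

\begin{proposition}
On the Borel set of fields $X\in\X(M)$ with totally disconnected singular set, a scheme with universe $\N$ can be chosen as a Borel function of $X$.
\end{proposition}

\begin{proof}
Fix a countable dense subset of $M$, and consider the polygons formed by short geodesics joining its points. The following conditions on $X$ are open: a given polygon lies in $U$; two given polygons are homotopic in $U$; a given short geodesic is transversal to $X$. Taking the first available base point, we obtain Borel enumerations of $\Gamma$, with its multiplication, and of all lifts $T_i:[0,1]\to P$ of these transversals. The group $\Gamma$ permutes the $T_i$, and their interiors cover $L$. We name the points of $L$ by pairs $(i,t)$.

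The relation $T_j(t')=T_i(t)+\tau$ is Borel in $(X,t,t',\tau)$. For given $X,i,j$ it defines a monotone homeomorphism $t\mapsto t'$ between two intervals, and these transition maps are determined by their rational values.

Branch points are missing ends of the domains of transition maps. The points added to form $D_2$ are ends of maximal intervals on which an element of $\Gamma$ has no fixed points. The gaps used for $D_0$ are the maximal open intervals which are disjoint from their images under all nontrivially acting elements of the stabilizer. So membership in $D_0$ and in $\Cl D_0$, and the kind of a complementary component, are expressed with quantifiers over $\Gamma$, indices and rational numbers. They are therefore Borel.

By the Lusin-Novikov theorem \cite[18.10]{Ke}, $D_0$ has a Borel enumeration. Add all points $(i,t)$, $t$ rational, which lie in components of the trivial or cyclic kind. For each $\Gamma$-class of components of the dense kind, add the $\Gamma$-orbit of its first rational point. This is a frame.

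Segments are finite monotone chains of pieces of the $T_i$, so (i) and (ii) are Borel. To compute $F(I,J)$ up to a finite set we can use the first such chains covering $I$ and $J$ in place of sections, since this changes $\tau$ by a bounded amount. Finally, (iv) depends only on a polygon representing $\gamma$, and (v) also on the orientation and on which of the complementary regions of that polygon contain zeros of $X$.
\end{proof}

\begin{remark}
No simpler kind of invariant suffices. Given a countable linear order, realize it as the order of the gaps of a nowhere dense closed set $C\subset[1,2]$ containing $1$ and $2$. Take the sphere flow $\theta'=1$, $r'=f(r)$, where $f\geq0$ vanishes in $(0,\infty)$ exactly on $C$. Two such flows are equivalent just when the orders are isomorphic, and every isomorphism problem for countable structures is reducible to that of linear orders \cite{FS}.
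\end{remark}

\section{Why one continuum of singular points is too many}\label{negative}

We prove the ``only if'' part of Theorem~\ref{main}. As in \cite{Hj,Pe}, the obstruction comes from the space $c_0$ of sequences tending to zero. We use the following consequence of Hjorth's turbulence theorem \cite[Chapter~3]{Hj}.

\begin{theorem}[Hjorth]\label{hjorth}
Let $f$ be a Borel map from $\R^\N$ to a space of countable structures, with $f(t)\cong f(t')$ whenever $t-t'\in c_0$. Then the isomorphism type of $f(t)$ is constant on a comeager set.
\end{theorem}

Assume that $S\neq M$ is closed and not totally disconnected, so it contains a nondegenerate continuum. Put $U=M\setminus S$. We may not add singular points, so the work lies in marking places near $S$ by regular orbits alone.

\begin{lemma}\label{disks}
There are $\delta>0$ and pairwise disjoint closed disks $B_n$, all in one compact set, with the following properties: $B_n$ meets $S$ in just one point, which lies on its boundary; $B_n\setminus S$ is a smooth closed half-plane; $\diam B_n>\delta/3$; and $\max_{z\in B_n}d(z,S)\to0$.
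\end{lemma}

\begin{proof}
Take a closed disk $\Delta$ containing a point $q\notin S$ and a nondegenerate continuum $C\subset S$. For small $\eta>0$, the set $\{z\in\Delta:d(z,S)=\eta\}$ separates $q$ from $C$ in $\Delta$. As $\Delta$ is unicoherent, so does one of its components. The diameters of these components are bounded below as $\eta\to0$. Indeed, a very small one would lie in a small subdisk whose complement in $\Delta$ is connected and contains both $q$ and a point of $C$.

Thus there are $p\in S$, $\delta>0$ and arcs $\alpha_n\subset U$ whose initial points tend to $p$, which reach distance $\delta$ from $p$, and which satisfy $\eps_n=\max_{z\in\alpha_n}d(z,S)\to0$.

Put $r_n=\delta(1+1/n)/2$. After passing to a subsequence of the arcs, we may assume that $r_m+\eps_m<r_n-\eps_n$ and $\eps_m<d(\alpha_n,S)$ whenever $m>n$. Stop $\alpha_n$ when it first reaches distance $r_n$ from $p$, and continue along a shortest geodesic to $S$. The resulting path contains an arc $\beta_n$ with the same endpoints. The two inequalities show that each $\beta_n$ is at a positive distance from the union of the others. Also, $\diam\beta_n>\delta/3$ for large $n$. Thicken these arcs to obtain the disks.
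\end{proof}

The half-planes $H_n=B_n\setminus S$ are closed in $U$ and form a locally finite family. The components of $U$ are not compact, so $U$ carries a smooth field without zeros. In coordinates $H_n=\R\times[0,\infty)$ its angle is a well-defined real function. By interpolating angle and modulus, we can make the field equal to $\partial_x$ on $\R\times[1,\infty)$. So each $H_n$ contains an invariant strip, closed in $U$, which we identify with $\R\times[-1,1]$ with its horizontal flow.

Consider the lifts of this flow to the universal covers of the components of $U$. There are countably many branch points, so only countably many ordinals occur as the order type of a set $\{y:x\prec y\}$. Choose distinct infinite countable successor ordinals $\lambda_n$ which do not occur. Let $C_n\subset[0,1]$ be a compact well-ordered set of type $\lambda_n$ containing $0$, and put
$$T_n=\big([0,\infty)\times\{-1/2\}\big)\cup\big(C_n\times[-1/2,0]\big).$$
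The surface $(\R\times[-1,1])\setminus T_n$ is simply connected and has two boundary lines. Hence it is diffeomorphic to the whole strip by a map which is the identity near the boundary. Use this map to transport its horizontal field to the $n$-th strip, and call $V$ the resulting field on $U$.

The only new inseparable orbits in that strip come from the components of $(\R\setminus C_n)\times\{0\}$, ordered by $\prec$ from left to right. Let $\ell_n$ be the first of them. It is the only orbit of $V$ whose lifts have no $\prec$-predecessor and have a set of $\prec$-successors of type $\lambda_n$. This property is invariant under equivalences.

For an orbit $\ell$, let $\nu_\eps(\ell)$ be the largest number of disjoint subarcs of $\ell$ of diameter at least $\eps$. Both ends of $\ell_n$ converge to the point $B_n\cap S$, so $\nu_\eps(\ell_n)$ is finite for every $\eps>0$.

In $\Inte H_n$ take a smooth circle of diameter larger than $\delta/3$ which crosses $\ell_n$ transversally at some point. Take a thin annulus around it, one of whose radii lies in $\ell_n$. Let $k_n^t$ be a smooth flow of speed at most $1$, supported in the annulus, which rotates its concentric circles and does not fix the central one. For large $t$, the image of that radius winds many times around the annulus. So there is $t_n^*$ such that
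\begin{equation}\label{folds}
\nu_{\delta/4}(k_n^t\ell_n)>\nu_{1/n}(\ell_n)\quad\text{for all } t\geq t_n^*.
\end{equation}

For $t=(t_n)\in\R^\N$, let $k_t$ be the diffeomorphism of $U$ which equals $k_n^{t_n}$ on $H_n$ and is the identity elsewhere. Slow down $(k_t)_*V$ to a field $X_t\in\X(M,S)$. The map $t\mapsto X_t$ is continuous. If $t-t'\in c_0$, then $k_{t'}k_t^{-1}$ moves the points of $H_n$ by at most $|t_n-t_n'|$. It therefore extends, by the identity on $S$, to an equivalence between $X_t$ and $X_{t'}$.

Suppose that $\X(M,S)$ is classifiable by countable structures. By Theorem~\ref{hjorth}, the fields $X_t$ are all equivalent for $t$ in a comeager set. A generic pair $(t,t')$ satisfies $|t_n|\leq1/n$ and $t_n'\geq t_n^*$ for infinitely many $n$. So there is an equivalence $h$ from $X_t$ to $X_{t'}$ for such a pair.

Necessarily $h(k_t\ell_n)=k_{t'}\ell_n$ for all $n$. Since $h$ is uniformly continuous on a compact set containing all the disks, for those $n$ which are large enough we get
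$$\nu_{\delta/4}(k_{t'}\ell_n)\leq\nu_{3/n}(k_t\ell_n)\leq\nu_{1/n}(\ell_n).$$
This contradicts (\ref{folds}) and finishes the proof of Theorem~\ref{main}.

\begin{remark}
The fields $X_t$ have the same singular set and are smoothly equivalent outside it. They differ only in the way their orbits approach $S$. Curves of singular points are allowed in \cite{EJ} because the local behaviour along them is prescribed there.
\end{remark}

\section{How hard the general problem is}\label{hard}

We begin with the upper bound, which holds in all dimensions. Together with Theorem~\ref{complete}, it implies Corollary~\ref{anydim}.

\begin{proposition}\label{upper}
For every smooth manifold $N$, topological equivalence on $\X(N)$ is reducible to an orbit equivalence relation.
\end{proposition}

\begin{proof}
Let $N^*$ be $N$ if it is compact, and its one-point compactification otherwise. Let $\mathcal K$ be the space of nonempty compact subsets of $N^*$. To a field with flow $\Phi$ we assign two compact sets. The first is the complement in $N^*$ of the set of regular points. The second is the closure in $\mathcal K\times N^*\times N^*$ of
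$$\{(\Phi([0,t]\times\{p\}),\,p,\,\Phi(t,p)):t\geq0,\ p\in N\}.$$
This assignment is Borel, and the Polish group of homeomorphisms of $N$ acts continuously on such pairs of sets. An equivalence maps pair to pair.

Conversely, if a triple from the second set has its first entry inside an open flow box, then this entry is an orbit arc running from the second entry to the third. So a homeomorphism mapping pair to pair preserves singular points and short oriented orbit arcs, and so does its inverse. It is therefore an equivalence.
\end{proof}

For the lower bound, fix a continuous action of a Polish group $G$ on a Polish space $Z$ which induces a complete orbit equivalence relation. Let $d\leq1$ be a compatible right-invariant metric on $G$, let $\hat G$ be its completion, and let $Q$ be a countable dense subgroup.

We will build a comb in the plane whose teeth are labelled by points of $\hat G$, so that each right translation of the labels is realized by a plane homeomorphism. The flow associated to $z\in Z$ will then display the point $hz$ next to each tooth labelled $h$. The comb is a relative of the straight brushes of Aarts and Oversteegen \cite{AO}, whose uniqueness proof is also by back and forth. The labels require a different argument.

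A \emph{letter} consists of an element $q\in Q$, a rational \emph{cost} $c\geq d(q,1)$, and a mark. The mark is either ``continue'', or ``stop'' together with a \emph{type} $n\in\{0,1,2,\dots\}$. Choose finite lists of letters $\Lambda_k$, $k\geq1$, so that every nonempty finite list equals $\Lambda_k$ for infinitely many $k$. The $k$-th \emph{alphabet} is the ordered list
$$(1,1/k),\ (1,0),\ \Lambda_k,\ (1,0),\ (1,1/k).$$
The four outer letters are marked ``continue''. We call the two letters $(1,0)$ \emph{trivial}, and we regard different positions in the list as different letters.

Form strings by taking the $k$-th letter from the $k$-th alphabet, until a stop occurs, if ever. Let $K$ be the set of maximal strings, ordered lexicographically. By using nested intervals we regard $K$ as a compact, totally disconnected subset of $[0,1]$. Its isolated points are the finite strings, which we call \emph{atoms}; each has the type of its last letter. If $v$ is a string of $k$ continuing letters, the set $[v]$ of its extensions is a \emph{block} of level $k$. A clopen interval of $K$ is a finite union of blocks and atoms.

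A finite string $v$ with letters $(q_1,c_1),\dots,(q_k,c_k)$ has \emph{weight} $w(v)=\sum c_i$ and \emph{label} $p(v)=q_k\cdots q_1$. If $v'$ extends $v$, then
\begin{equation}\label{cone}
d(p(v'),p(v))\leq w(v')-w(v).
\end{equation}
By passing to the limit, an infinite string $\xi$ has a weight $w(\xi)\in[0,\infty]$ and, if this is finite, a label $p(\xi)\in\hat G$. The function $w$ is lower semicontinuous on $K$, and it is infinite at the two extreme points of each block.

For each atom $a$, let $I_a$ be the closed interval centred at $a$ with radius a quarter of the distance from $a$ to $K\setminus\{a\}$. We define the \emph{boxes} and the \emph{comb} by
$$R_a=I_a\times[0,2e^{-w(a)}],\qquad A=\{(\xi,y):\xi\in K\text{ infinite},\ 0\leq y\leq2e^{-w(\xi)}\}.$$
The comb is compact and nowhere dense, and the boxes accumulate only on it.

\begin{proposition}\label{homogeneous}
For every $g\in G$ there are a type-preserving permutation $\sigma$ of the atoms and a homeomorphism $\Psi$ of $\R^2$, at bounded distance from the identity, such that:
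\begin{itemize}
\item[(a)] $\Psi$ maps vertical lines increasingly onto vertical lines, and $\Psi(A)=A$;
\item[(b)] $\Psi$ maps each $R_a$ onto $R_{\sigma a}$ by an affine map increasing in both coordinates;
\item[(c)] for every $\eps>0$, all but finitely many atoms $a$ satisfy $d(p(a),p(\sigma a)g)<\eps$ or $w(\sigma a)>1/\eps$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $K'$ be a copy of $K$ in which all labels are multiplied on the right by $g$. Since $d$ is right-invariant, what we say about $K$ below also holds for $K'$.

A \emph{cone} is a function $w+d(h,\cdot)$ on $G$, with $w\in\R$ and $h\in\hat G$. Each string, hence each block, has a cone, given by its weight and label; for infinite weight we take the constant $\infty$. By (\ref{cone}), cones increase when strings are extended. We compare cones in the supremum norm. If two cones are $\eps$-close, so are their weights and their labels.

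\smallskip
\emph{Step 1: tents.} A clopen interval $J$ is an \emph{$\eps$-tent over the cone} $C$ if, after removing its two extreme points, it is the union of an increasing sequence $(J_i)_{i\in\Z}$ of disjoint clopen intervals such that
\begin{itemize}
\item every point of $J_i$ has cone at least $C+|i|\eps-2\eps$;
\item $J_i$ contains a block with cone at most $C+|i|\eps+2\eps$.
\end{itemize}
We claim that a block of level $k$ with cone $C$ is an $\eps$-tent over $C$ whenever $\eps\geq1/(k+1)$, and even with $\eps$ in place of $2\eps$.

Indeed, its leftmost subblock of level $k+j$ has cone $C+s_j$, where $s_j=\frac1{k+1}+\dots+\frac1{k+j}$. After removing from it the next leftmost subblock, we are left with an interval which still contains a block with cone $C+s_j$. The same happens on the right, and the remaining central interval contains a block with cone $C$. Since $s_j\to\infty$ by steps of at most $\eps$, it suffices to group these intervals according to the integer part of $s_j/\eps$. It follows that the block is also an $\eps$-tent over any cone which is $\eps$-close to $C$.

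\smallskip
\emph{Step 2: insertion.} Let $B=[v]$ be a block of level at least $1/\eps$, with cone $C$. Let $C_1,\dots,C_m\geq C$ be cones with labels in $G$, each with a prescribed mark. We claim that $B$ splits into consecutive intervals
$$B^-,\ E_1,\dots,E_m,\ B^+$$
such that $B^\pm$ are $\eps$-tents over $C$, and $E_i$ is a block or an atom, as prescribed by the mark, with cone $\eps$-close to $C_i$.

Write $C_i=w_i+d(h_i,\cdot)$, so that $w_i-w(v)\geq d(h_i,p(v))$. Choose $q_i\in Q$ with $d(q_ip(v),h_i)<\eps/3$, and a rational $c_i$ with $\eps/3\leq c_i-(w_i-w(v))\leq2\eps/3$. Then $c_i\geq d(q_i,1)$. With the prescribed marks, these letters form a list $\Lambda_k$ for some large $k$. Extend $v$ by trivial letters up to length $k-1$, and let the $E_i$ be the extensions by the letters of $\Lambda_k$.

The interval $B^-$ begins as $B$ does, and it ends with a block $E$ with cone $C$, given by the trivial letter preceding $\Lambda_k$. To see that it is a tent, use the intervals of negative index of the tent $B$, those of positive index of the tent $E$, and everything in between as the central interval. The case of $B^+$ is symmetric.

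\smallskip
\emph{Step 3: refinement.} We say that $J\subset K$ and $J'\subset K'$ are \emph{$\eps$-matched with offset} $u$ in two cases. Either they are $\eps$-tents over cones $C$ and $C+u$, or they are atoms of the same type whose cones differ from $C$ and $C+u$ by at most $\eps$ in total.

Let $J,J'$ be $\eps$-matched tents. We claim that, after removing their extreme points, they split into two increasing $\Z$-indexed sequences of clopen \emph{pieces} which are $\eps/2$-matched in order, with offsets $u\pm5\eps$. Moreover, each piece is an atom or lies in a block of level at least $2/\eps$.

Split each $J_i$ into finitely many atoms and blocks of level at least $2/\eps$. One of these blocks, $B_i$, can be taken to have cone at most $C+|i|\eps+2\eps$. Do the same in $J'$, obtaining $B_i'$. By Step 2, applied with $\eps/2$, we will split $B_i$ into $B_i^-$, a middle list $\mathcal M_i$, and $B_i^+$.

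Let $\mathcal S_i$ be the list of pieces from $B_i^+$ to $B_{i+1}^-$, both included, and define $\mathcal M_i'$ and $\mathcal S_i'$ similarly. The cones and marks in $\mathcal S_i$ and $\mathcal S_i'$ are known before the splittings are made, since we assign to $B_i^\pm$ the cone of $B_i$.

The cones in $\mathcal S_i$ are at least $C+|i|\eps-3\eps$. After adding $u+5\eps$ they are therefore not smaller than the cone of $B_i'$, and we take $\mathcal M_i'$ to approximate these shifted cones. In the same way, we take $\mathcal M_i$ to approximate the cones of $\mathcal S_{i-1}'$ shifted by $-u+5\eps$. The two sequences
$$\dots,\mathcal M_i,\mathcal S_i,\mathcal M_{i+1},\mathcal S_{i+1},\dots\qquad\text{and}\qquad\dots,\mathcal S'_{i-1},\mathcal M'_i,\mathcal S'_i,\mathcal M'_{i+1},\dots$$
are then matched term by term, by Step 1.

\smallskip
\emph{Step 4: the limit.} As $d\leq1$, Step 1 shows that $K$ and $K'$ are $1$-matched with offset $0$. Iterate Step 3, leaving atoms alone once they become pieces. The pieces of stage $j$ are $2^{-j}$-matched.

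Every point of $K$ is an atom which eventually becomes a piece, or an extreme point of a tent, or the only point in a decreasing sequence of tents. The same holds in $K'$. So the matchings define an order isomorphism $\sigma:K\to K'$ preserving atoms and their types. Extreme points of tents are extreme points of blocks, so their weight is infinite.

Suppose that $\xi$ lies in a tent of each stage $j$, over a cone $C^j$ and with offset $u_j$. The cone of $\xi$ is at least $C^j-2^{1-j}$. On the other hand, $C^j+2^{1-j}$ is at least the cone of an initial string of $\xi$ whose length tends to infinity. So $C^j$ tends to the cone of $\xi$. Likewise, $C^j+u_j$ tends to the cone of $\sigma\xi$. Hence
\begin{equation}\label{shift}
w(\sigma\xi)=w(\xi)+\lim_j u_j.
\end{equation}

For an atom $a$ of stage $j$ we have $d(p(a),p(\sigma a)g)\leq2^{-j}$. We redefine its offset to be exactly $w(\sigma a)-w(a)$, which changes it by at most $2^{-j}$. If $J$ is a piece of stage $j\geq1$, let $\Delta_J$ be its offset minus that of its parent, so $|\Delta_J|\leq6\cdot2^{1-j}$. Let $W_J$ be the minimum of $w$ on $J$. By induction on $j$, only finitely many pieces of stage $j$ have $W_J$ below a given bound. Since all offsets are bounded by $12$, this proves (c).

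\smallskip
\emph{Step 5: the homeomorphism.} Extend $\sigma$ to an increasing homeomorphism $\bar\sigma$ of $\R$ which maps each $I_a$ affinely onto $I_{\sigma a}$ and is the identity outside a bounded set.

For each piece $J$, choose a continuous $\psi_J:\R\to[0,1]$ which is $1$ on $J$ and on the $I_a$ with $a\in J$, and $0$ on the rest of $K$ and on the other $I_a$. We can do this so that pieces of the same stage have disjoint supports. Let $\chi$ be $0$ on $(-\infty,-25]$, $1$ on $[-1,\infty)$, and affine in between. Put
$$b(x,s)=s+\sum_J\Delta_J\,\psi_J(x)\,\chi(s-W_J).$$
The sum over each stage is locally finite, and the sum over the stages converges uniformly. So $b$ is continuous and $|b-s|\leq12$. Also, $b(x,\cdot)$ has slopes between $1/2$ and $3/2$, and $b=s$ for $s\leq-25$.

Define $\Psi(x,e^{-s})=(\bar\sigma x,e^{-b(x,s)})$, and $\Psi(x,y)=(\bar\sigma x,y)$ for $y\leq0$. This is a homeomorphism at bounded distance from the identity. On the tooth of $A$ over $\xi$, and on a box $R_a$, all the relevant factors $\chi$ equal $1$. There $\Psi$ multiplies heights by $e^{w(\xi)-w(\sigma\xi)}$, by (\ref{shift}), and by $e^{w(a)-w(\sigma a)}$, respectively. This gives (a) and (b).
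\end{proof}

\begin{proof}[Proof of Theorem~\ref{complete}]
By Proposition~\ref{upper}, it suffices to reduce the action of $G$ on $Z$ to topological equivalence. We deal first with the plane.

In the model box $[0,1]\times[0,2]$, deform the field $\partial_y$ by a diffeomorphism which is the identity near the boundary. Do it so that the central orbit climbs to height exactly $1$, descends below height $1/4$, and then goes up to the top. Multiply by a nonnegative function, equal to $1$ near the boundary, to put $n+2$ zeros on this orbit below height $1/4$: one before the climb, and the others after the descent. Call the resulting field $V_n$. The arc from its first zero to its last is the \emph{chain}, and we can keep it inside $[1/4,3/4]\times[0,1]$.

Choose diffeomorphisms $\kappa_r$ of the box, depending smoothly on $r\in[0,1]$ and equal to the identity near the boundary and below height $1/4$. We require that on $[1/4,3/4]\times[0,2]$ they act only on the height, taking $1$ to $e^{-r}$.

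Let $O_0=Z,O_1,O_2,\dots$ be a base of $Z$. For $z\in Z$ and $h\in\hat G$, let $\rho_n(h,z)$ be the distance from $h$ to the open set $\{h'\in G:h'z\in O_n\}$, or $1$ if this set is empty. This function is $1$-Lipschitz in $h$. It is Borel in $z$, since the infimum can be taken over $h'\in Q$. Moreover $\rho_0=0$ and, for $h,g\in G$,
\begin{equation}\label{equivariant}
\rho_n(h,gz)=\rho_n(hg,z).
\end{equation}

Given $z$, use the field $\partial_y$ outside the boxes. In the box $R_a$ of an atom of type $n$, use the affine copy of $(\kappa_r)_*V_n$, where $r=\rho_n(p(a),z)$, multiplied by a constant so that it fits. Let $S$ be the union of $A$ and the zeros of these copies. It is compact, nowhere dense and independent of $z$. Slowing down, we get a Borel map $z\mapsto X_z\in\X(\R^2,S)$. The chain in $R_a$ reaches exactly the height $e^{-w(a)-\rho_n(p(a),z)}$.

Let $g\in G$, and take $\Psi$ from Proposition~\ref{homogeneous}. It maps the oriented orbits of $X_z$ onto those of $X_{gz}$, except that in $R_{\sigma a}$ it yields the parameter $r=\rho_n(p(a),z)$ instead of $r'=\rho_n(p(\sigma a),gz)$. By (\ref{equivariant}), $|r-r'|\leq d(p(a),p(\sigma a)g)$. Correct $\Psi$ in each box by the copy of $\kappa_{r'}\kappa_r^{-1}$. The widths of the boxes tend to zero, so (c) implies that the displacements of these corrections tend to zero. Together they form a homeomorphism, and $X_z$ and $X_{gz}$ are equivalent.

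Conversely, let $f$ be an equivalence from $X_z$ to $X_{z'}$. The chains are formed by the isolated singular points and the orbits joining them. So $f$ maps chains to chains of the same type. It therefore maps $L_n(z)$ onto $L_n(z')$, where $L_n(z)$ is the set of limits of sequences of points from distinct chains of type $n$.

If $\xi$ is infinite and $w(\xi)<\infty$, the highest point of $L_n(z)$ over $\xi$ has height
\begin{equation}\label{height}
e^{-w(\xi)-\rho_n(p(\xi),z)}.
\end{equation}
Indeed, by (\ref{cone}), an atom $a$ extending an initial string $v$ of $\xi$ satisfies $w(a)+\rho_n(p(a),z)\geq w(v)+\rho_n(p(v),z)$. Equality holds when $a$ is $v$ followed by the stop letter $(1,0)$ of type $n$, and this letter is available at infinitely many levels.

The nondegenerate teeth of $A$ are the components of $S$ which are arcs. The top of a tooth is the $\alpha$-limit of a regular orbit and its bottom is not. So $f$ permutes these teeth, increasingly on each one. Taking $n=0$ in (\ref{height}), we see that $f$ restricts to a homeomorphism of
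$$\mathcal E=\{(\xi,e^{-w(\xi)}):\xi\text{ infinite},\ w(\xi)<\infty\}$$
onto itself. Taking arbitrary $n$, we see that if $f$ maps the point over $\xi$ to the point over $\xi'$, then
\begin{equation}\label{code}
\rho_n(p(\xi),z)=0\iff\rho_n(p(\xi'),z')=0.
\end{equation}

The space $\mathcal E$ is Polish, because the graph of a semicontinuous function is a $G_\delta$ set. The label map $p:\mathcal E\to\hat G$ is continuous by (\ref{cone}). The preimage of a dense open set $O\subset\hat G$ is dense. To see this, keep a long initial string of a given $\xi$, and continue with trivial letters, except for one letter of small cost which moves the label into $O$. So preimages of comeager sets are comeager.

Now $G$ is comeager in $\hat G$. So is the set of those $h\in G$ which avoid the boundaries of all the open sets $\{h':h'z\in O_n\}$. For these $h$ we have $\rho_n(h,z)=0$ if and only if $hz\in O_n$. The same applies to $z'$. By Baire's theorem we can choose $\xi$ so that $h=p(\xi)$ has this property for $z$ and $h'=p(\xi')$ has it for $z'$. Then (\ref{code}) says that $hz$ and $h'z'$ belong to the same basic open sets. Hence $hz=h'z'$, and $z,z'$ lie in the same orbit.

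Finally, for an arbitrary surface $M$, identify $\R^2$ radially with the interior of a small smooth disk, add the complement of this interior to $S$, and slow down. The equivalences constructed above are at bounded distance from the identity, so they extend by the identity. The new component of the singular set is not an arc, so the proof of the converse is unchanged.
\end{proof}

\begin{remark}
We do not know the exact complexity of equivalence on $\X(M,S)$ when $S$ is an arc. By Theorem~\ref{main} and Proposition~\ref{upper}, it is reducible to an orbit equivalence relation but not classifiable by countable structures.
\end{remark}

\end{document}
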